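\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Dirac operators with critical potentials of both signs]{Self-adjointness of Dirac operators with critical potentials of both signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a distinguished selfadjoint extension of the Dirac operator for every real potential with $|V|\le |x|^{-1}$. More generally, we treat all $V$ with $-\mu_-*|x|^{-1}\le V\le\mu_+*|x|^{-1}$, where $\mu_\pm$ are finite measures whose potentials satisfy a local Hardy-Dirac inequality. This condition is also necessary for the norm resolvent convergence of the cut-off operators, and we determine exactly which measures satisfy it. For general potentials, one Hardy-Dirac inequality for each sign gives extensions with a spectral gap, but they may depend on the cut-off.
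\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction.}

When the mass, the speed of light and $\hbar$ are normalized to one, a relativistic electron in a real potential $V\in L^2_{\rm loc}(\R^3)$ is described by $H_0+V$, where
$$
H_0=-i\alpha\cdot\nabla+\beta,\qquad
\alpha_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}\mathbb I&0\\0&-\mathbb I\end{pmatrix},
$$
and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. We write $T_V$ for this operator on $C_c^\infty(\R^3,\C^4)$. If $V$ has a strong Coulomb singularity, $T_V$ has many selfadjoint extensions. One of them deserves to be called distinguished if it is the limit obtained by cutting off the singularity, no matter how this is done.

For $\sup|x||V(x)|<1$ such an extension is known from the work of Schmincke, W\"ust, Nenciu and Klaus \cite{Sch,Wu,Ne76,KW}. Matrix potentials are treated in \cite{Ka,ADV} and several centers in \cite{Ne77,Kl}. The critical constant $1$ was reached by Esteban and Loss, using the forms
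$$
\q_{E,W}(\varphi):=\int_{\R^3}\left(\frac{|\sigma\cdot\nabla\varphi|^2}{1+E+W}+(1-E-W)|\varphi|^2\right)dx,\qquad \varphi\in C_c^\infty(\R^3,\C^2).
$$
The statement $\q_{c,W}\ge0$ is called a Hardy-Dirac inequality. It holds for $W=1/|x|$ and $c=0$ \cite{DES00,DELV}.

\begin{thm}[\cite{EL}, see also \cite{SST}]\label{EL}
Let $0\le W\in L^2_{\rm loc}(\R^3)$ and suppose that $\q_{c,W}\ge0$ for some $c\in(-1,1)$. Let $\mathcal H_{+1}$ be the domain of the closure of $\q_{E,W}$, where $-1<E<c$. Then $T_{-W}$ has exactly one selfadjoint extension with domain in $\mathcal H_{+1}\times L^2(\R^3,\C^2)$.
\end{thm}

The formulation in \cite{EL} allows $\sup V<1+c$, and reduces to the one above by subtracting a constant. For $-1/|x|\le V\le 0$, Esteban, Lewin and S\'er\'e \cite{ELS19} showed that this extension is the norm resolvent limit of the cut-off operators.

Two restrictions remain in the later literature. The first concerns the sign of $V$. The abstract theorems of Schimmer, Solovej and Tokus \cite{SST} and of Dolbeault, Esteban and S\'er\'e \cite{DES23} need a splitting of the Hilbert space in which one diagonal block is semibounded. The latter work covers finitely many critical nuclei and some sign-changing potentials. But if $V$ equals $1/|x|$ and $-1/|x|$ on alternating shells of growing logarithmic width, neither of the two usual splittings has a semibounded block. (For the free energy projectors the threshold is $2/(\pi/2+2/\pi)$, see \cite{EPS}.) The critical matrix potentials studied in \cite{CP} are homogeneous and spherically symmetric.

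The second restriction concerns extended charges. In \cite{ELS1} the distinguished extension is constructed for $V=-\mu*|x|^{-1}$, where $\mu$ is a finite signed measure with $|\mu(\{R\})|<1$ for all $R$. The authors expect a similar result when $|\mu(\{R\})|\le1$, and leave this open. The sharp eigenvalue bound recently obtained by Ammari and Qiu \cite{AQ} assumes $\mu\geq0$ and $\mu(\R^3)\le1$, so it does not apply to a critical nucleus surrounded by further charge.

We remove both restrictions. Theorem \ref{main} gives a distinguished extension for every $V$ between $-\mu_-*|x|^{-1}$ and $\mu_+*|x|^{-1}$, provided that each of the two bounds satisfies a Hardy-Dirac inequality locally. This includes the whole range
$$
|V(x)|\le\sum_{k=1}^M\frac1{|x-R_k|},\qquad R_1,\dots,R_M\ \text{distinct},
$$
with no condition on the sign, symmetry or regularity of $V$. The domain is given by a single boundary condition, which depends neither on $V$ nor on $\mu_\pm$.

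Theorem \ref{converse} shows that the hypothesis is necessary, and reduces it to a question about an ordinary differential equation. In particular, the charge at distance less than $r$ from a critical nucleus may be as large as $1/(8\log^2r)$, and $1/8$ cannot be increased. The same constant occurs in the logarithmic improvements of the radial inequality in \cite{DELV}. Thus the expectation of \cite{ELS1} is correct below this threshold. Above it the cut-off operators have no norm resolvent limit.

One would finally like to drop the Coulomb structure, and assume only that the positive and negative parts of $V$ both satisfy the hypothesis of Theorem \ref{EL}. Theorem \ref{general} settles this question. Extensions with the expected gap always exist, so the existence part of Theorem \ref{EL} needs no bound on $\sup V$. However, they can depend on the cut-off, even for radial potentials.

Our proof of Theorem \ref{main} does not eliminate the lower spinor. It rests on a monotonicity formula on the spheres around a singularity, built from two principal solutions of Sturm-Liouville equations. The use of principal solutions to select an extension goes back to Rellich \cite{Re}. As a by-product we prove essential selfadjointness for $|V|\le\sqrt3/(2|x|)$, which is listed as an open question in \cite{ELS19}.

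\section{Main results and proofs.}

A locally bounded real function $k$ on a half-line is called \emph{non-oscillatory} if $y''+ky=0$ has a solution which is positive near $+\infty$. We consider the following condition on a finite Borel measure $\mu\ge0$ on $\R^3$.

\medskip
\noindent{\bf Assumption (B) :} {\sl For every $R\in\R^3$ we have $\mu(\{R\})\le1$. Whenever $\mu(\{R\})=1$, the function $2m_R$ is non-oscillatory, where}
$$
m_R(t):=\mu\big(\{x:\ 0<|x-R|<e^{-t}\}\big).
$$

By comparison with Euler's equation, $2m_R$ is non-oscillatory if $m_R(t)\le1/(8t^2)$ for large $t$, and it is not if $\liminf t^2m_R(t)>1/8$.

Given two finite measures $\mu_\pm\ge0$, we set $W_\pm=\mu_\pm*|x|^{-1}$ and
$$
\cV:=\{V:\R^3\to\R\ \text{measurable}:\ -W_-\le V\le W_+\}.
$$
The domain of $T_V^*$ consists of all $\psi\in L^2$ with $(H_0+V)\psi\in L^2$ in the sense of distributions.

\begin{defi}
Let $\cD_V$ be the set of all $\psi\in D(T_V^*)$ such that
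\be\label{bc}
\int_0^{r_0}\Big(\int_{|x-R|=r}|\psi|^2\,dS\Big)^{-1}\frac{dr}r=\infty\qquad\text{for all }R\in\R^3,\ r_0>0,
\ee
with the convention $1/0=\infty$. Let $H_V$ be the restriction of $T_V^*$ to $\cD_V$.
\end{defi}

\begin{thm}\label{main}
Suppose that $\mu_+$ and $\mu_-$ satisfy {\bf (B)}, and let $V\in\cV$.
\begin{enumerate}
\item[(i)] $\cD_V$ is a vector space and $H_V$ is selfadjoint, with essential spectrum $\R\setminus(-1,1)$. No other selfadjoint extension of $T_V$ has a domain whose elements all satisfy \eqref{bc}.
\item[(ii)] If $V_j\in\cV$ and $V_j\to V$ almost everywhere, or merely as distributions, then $H_{V_j}\to H_V$ in the norm resolvent sense.
\item[(iii)] If $\mu_\pm$ are finite sums of point masses, then for $\psi\in D(T_V^*)$ condition \eqref{bc} is equivalent to $\int_{|x-R|=r}|\psi|^2dS=O(1)$ as $r\to0$, for each of the atoms $R$.
\end{enumerate}
\end{thm}

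For bounded $V_j$, the operator $H_{V_j}$ is $H_0+V_j$ on $H^1$. Hence (ii) covers all cut-offs, and $H_V$ agrees with the extensions of \cite{ELS19,ELS1} where those are defined. The next result shows that {\bf (B)} cannot be weakened.

\begin{thm}\label{converse}
Let $\mu\ge0$ be a finite measure and $W=\mu*|x|^{-1}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\mu$ satisfies {\bf (B)}.
\item[(ii)] $H_0-\min(W,\Lambda)$ converges in the norm resolvent sense as $\Lambda\to\infty$.
\item[(iii)] Every $R\in\R^3$ is the center of a ball $B$ such that $\q_{0,W}(\varphi)\ge0$ for all $\varphi\in C_c^\infty(B\setminus\{R\},\C^2)$.
\end{enumerate}
If these conditions fail, every $E\in[0,1)$ is an eigenvalue of $H_0-\min(W,\Lambda)$ for arbitrarily large values of $\Lambda$.
\end{thm}

Charge conjugation maps $H_0+V$ to $-(H_0-V)$. Therefore the cut-off operators converge in the norm resolvent sense for all $V\in\cV$ \emph{if and only if} both $\mu_+$ and $\mu_-$ satisfy {\bf (B)}. For example, convergence fails for $\delta_0+\eta|x|^{-3}(\log|x|)^{-2}1_{|x|<1/2}\,dx$, however small $\eta>0$ is. For the single potential $W_+-W_-$ of a signed measure, where cancellations can occur, we only claim sufficiency.

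In the last theorem $W_\pm$ need not be Coulomb potentials.

\begin{thm}\label{general}
Let $0\le W_\pm\in L^2_{\rm loc}(\R^3)$ satisfy $\q_{c_\pm,W_\pm}\ge0$, where $c_\pm\in(-1,1)$ and $c_++c_->0$. Let $W_\pm^j\ge0$ be bounded functions increasing to $W_\pm$. Put $V=W_+-W_-$ and $H_{j,k}=H_0+W_+^j-W_-^k$.
\begin{enumerate}
\item[(i)] The strong resolvent limits $\lim_j\lim_kH_{j,k}$ and $\lim_k\lim_jH_{j,k}$ exist. They are selfadjoint extensions of $T_V$ with no spectrum in $(-c_+,c_-)$. If $W_+=0$, they equal the extension of Theorem \ref{EL}.
\item[(ii)] The two limits can be different. This happens with $c_\pm=1/2$ for the positive and negative parts of a radial potential with $|V|\le\sqrt2/|x|$.
\end{enumerate}
\end{thm}

We prepare the proofs with four lemmas and a proposition. Fix a point, which we take as the origin, and write $x=r\omega$ with $\omega\in\Sp$ and $r=e^{-t}$. A prime denotes $d/dt$. For a finite measure $\mu\ge0$ with potential $W$, put $\nu=\mu(\{0\})$ and $m=m_0$. Then
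\be\label{u}
rW(r\omega)=\nu+u(t,\omega),\qquad u(t,\omega):=\int_{z\ne0}\frac{d\mu(z)}{|\omega-z/r|}.
\ee
By Newton's theorem, the mean of $u$ over $\Sp$ is
$$
\eps(t):=\int_{z\neq0}\min\Big(1,\frac r{|z|}\Big)d\mu(z)=\int_{-\infty}^te^{\tau-t}m(\tau)\,d\tau .
$$
This function is Lipschitz, decreases to $0$ and satisfies $\eps\ge m$. Minkowski's inequality gives
\be\label{Lp}
\|u(t,\cdot)\|_{L^{7/4}(\Sp)}\le C\eps(t).
\ee

We use some classical facts of Sturm theory \cite[Ch.~XI]{Ha}. A function $k$ is non-oscillatory if and only if $\kappa'+\kappa^2+k\le0$ has a locally absolutely continuous solution near $+\infty$. This is also equivalent to $\int(y'^2-ky^2)\ge0$ for all real test functions on some half-line. In that case $y''+ky=0$ has an eventually positive \emph{principal} solution, which satisfies $\int^\infty y^{-2}=\infty$. It is bounded if $\int^\infty t|k|\,dt<\infty$.

\begin{lem}\label{ode}
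Let $\theta=O(\eps^{7/4}+t^{-7/2})$ as $t\to\infty$. Then $2\eps+\theta$ is non-oscillatory if and only if $2m$ is. In that case $\eps=O(t^{-2})$.
\end{lem}

\begin{proof}
Suppose that $2\eps+\theta$ is non-oscillatory for one such $\theta$. Then so is $\eps-Ct^{-7/2}$. Testing with a fixed function rescaled to $[t/2,t]$ and using the monotonicity of $\eps$, we get $\eps(t)=O(t^{-2})$. Hence every admissible $\theta$ is $O(t^{-7/2})$, and some $\kappa$ satisfies $\kappa'+\kappa^2+2\eps\le Ct^{-7/2}$ for large $t$.

If $t_1$ is large, $\bar\kappa=\frac{11}{10}(t-t_1)^{-1}$ satisfies $\bar\kappa'+\bar\kappa^2>Ct^{-7/2}$ on $(t_1,\infty)$. So $\kappa\le\bar\kappa$, and $\kappa\le\frac6{5t}$ for large $t$. For $K>0$, the function $\tilde\kappa=\kappa+Kt^{-5/2}$ then obeys
$$
\tilde\kappa'+\tilde\kappa^2+2\eps\le(C-K/10)\,t^{-7/2}+K^2t^{-5}.
$$
Since $K$ is arbitrary, $2\eps+\theta$ is non-oscillatory for every admissible $\theta$. So is $2m\le2\eps$.

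Conversely, let $\kappa'+\kappa^2+2m\le0$ on $[t_1,\infty)$ and set $\hat\kappa(t)=\int_{t_1}^te^{\tau-t}\kappa(\tau)\,d\tau$. By the Cauchy-Schwarz inequality,
$$
\hat\kappa'=e^{t_1-t}\kappa(t_1)+\int_{t_1}^te^{\tau-t}\kappa'(\tau)\,d\tau\le-\hat\kappa^2-2\eps+Ce^{-t}.
$$
Thus $2\eps-Ce^{-t}$ is non-oscillatory, and the first part applies.
\end{proof}

Let $L=-ix\wedge\nabla$. On $L^2(\Sp,\C^4)$ consider $J=i\alpha\cdot\omega$ and $A=1+\sigma\cdot L$, the latter acting on both halves of a spinor. We recall the following facts \cite[Sec.~4.6]{Th}. The eigenvalues of $A$ are the nonzero integers, and the eigenspace for $1$ consists of the constants. Moreover $A^2-A=L^2$, $AJ=-JA$, $J^*=J^{-1}=-J$ and
\be\label{polar}
-i\alpha\cdot\nabla\big(r^{-1}\phi(t,\omega)\big)=r^{-2}J(\phi'+A\phi).
\ee
The same formula holds for two-spinors, with $\sigma$ in place of $\alpha$. Let $P$ be the spectral projector of $A$ on $[1,\infty)$. For spinors on $\Sp$ we write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm, and $K[\phi]$ for the quadratic form of $K$. The norm of $L^2(\R^3)$ is $\|\cdot\|_2$.

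\begin{lem}\label{sphere}
There is a constant $C_0$ such that for large $t$ and all $\phi=P\phi\in H^1(\Sp)$,
$$
\int_{\Sp}rW(r\omega)|\phi|^2\,d\omega\le(\nu+\eps+C_0\eps^2)\|\phi\|^2+\tfrac12(A-1)[\phi].
$$
\end{lem}

\begin{proof}
The form $A[\phi]$ is equivalent to $\|\phi\|^2_{H^{1/2}(\Sp)}$. If $\hat z\in\Sp$ is closest to $z\in\R^3$, then $|\omega-z|\ge\frac12|\omega-\hat z|$. Kato's inequality $|x|^{-1}\le C\sqrt{-\Delta}$ in $\R^2$ (see \cite{He}), used in a chart around $\hat z$, therefore gives $\int|\omega-z|^{-1}|\phi|^2\le CA[\phi]$. For $|z|\ge2$ we also have $|\omega-z|\ge|z|/2$. Hence $\int u|\phi|^2\le C\eps A[\phi]$.

Write $\phi=\bar\phi+\phi^\perp$, where $\bar\phi$ is the mean of $\phi$. Then $\int u|\bar\phi|^2=\eps\|\bar\phi\|^2$ and $A[\phi^\perp]\le2(A-1)[\phi]$. Consequently
$$
\int u|\phi|^2\le\eps\Big(\|\phi\|+\sqrt{2C(A-1)[\phi]}\Big)^2\le(\eps+8C\eps^2)\|\phi\|^2+\big(\tfrac14+2C\eps\big)(A-1)[\phi].\qedhere
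$$
\end{proof}

Until the end of the proof of Theorem \ref{main}, $\mu_\pm$ satisfy {\bf (B)}, $V\in\cV$ and $\psi\in D(T_V^*)$. Constants $C$ are independent of $V$ and $\psi$. We set $N=\|\psi\|_2+\|T_V^*\psi\|_2$, and denote by $S$ the finite set of points where $\mu_++\mu_-$ has mass at least $1/2$. For any finite measure $\rho\geq0$, the inequalities of Hardy and Minkowski give
\be\label{hardy}
\|(\rho*|x|^{-1})\varphi\|_2\le2\rho(\R^3)\|\nabla\varphi\|_2 .
\ee
The next lemma is standard, compare \cite{ELS1}.

\begin{lem}\label{reg}
If $\Omega$ is open and at positive distance from $S$, then $\|\psi\|_{H^1(\Omega)}\le C_\Omega N$.
\end{lem}

\begin{proof}
Cover $\overline\Omega$ by the exterior of a large ball and finitely many small balls, in such a way that each of these sets $U$ has a uniform neighborhood of $(\mu_++\mu_-)$-measure less than $1/2$. By \eqref{hardy}, $1_UV$ has $H_0$-bound less than $1$, uniformly in $V$. So $H_0+1_UV$ is selfadjoint on $H^1$, with core $C_c^\infty$. Let $\chi$ belong to a smooth partition of unity subordinate to the cover, with support in $U$. Then $(H_0+1_UV)\chi\psi=\chi T_V^*\psi-i(\alpha\cdot\nabla\chi)\psi$. Hence $\|\chi\psi\|_{H^1}\le CN$.
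\end{proof}

Now let the origin be a point of $S$. Put $\phi=r\psi$ and $v=rV$. By \eqref{polar},
\be\label{cyl}
\phi'=-A\phi+Jv\phi+s,\qquad s:=-r^2J(T_V^*\psi-\beta\psi).
\ee
We introduce
$$
f=\tfrac1{\sqrt2}P(J+1)\phi,\quad g=\tfrac1{\sqrt2}P(J-1)\phi,\quad X=\|f\|^2,\quad Y=\|g\|^2 .
$$
Since $PJ=J(1-P)$, we have $\phi=P\phi-JPJ\phi$. It follows that
$$
n:=\int_{|x|=r}|\psi|^2dS=X+Y,\qquad F:=\int_{|x|=r}\psi^*(\alpha\cdot\omega)\psi\,dS=2\Im(f,g),
$$
and that \eqref{cyl} takes the form
$$
f'=P(A+v)g+PJvf+s_1,\qquad g'=P(A-v)f+PJvg+s_2,
$$
with $\|s_1\|^2+\|s_2\|^2=\|s\|^2$. By Lemma \ref{reg}, $f$ and $g$ are locally $H^1$ in $(t,\omega)$ for large $t$. Also $v(t,\cdot)\in L^{7/4}(\Sp)$. So for almost every $t$ we may test these equations with $f$ and $g$. The matrix $Jv$ is skew-Hermitian and drops out. With $\ell:=\|s\|\sqrt n$ we obtain
\be\label{ids}
\begin{gathered}
X'=2\Re(f,(A+v)g)+O(\ell),\qquad Y'=2\Re(g,(A-v)f)+O(\ell),\\
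\Re(f,g)'=(A-v)[f]+(A+v)[g]+O(\ell).
\end{gathered}
\ee
Since $\int e^t\|s\|^2dt\le N^2$ and $\int e^{-t}n\,dt\le N^2$, we have
\be\label{ell}
\int_t^\infty\ell\,d\tau\le N\Big(\int_t^\infty e^{-\tau}n\,d\tau\Big)^{1/2}\le N^2 .
\ee
Finally, $F$ has a finite limit as $t\to\infty$, because outside $S$
\be\label{div}
\operatorname{div}(\psi^*\alpha\psi)=-2\Im\,\psi^*T_V^*\psi\in L^1 .
\ee

Let $\nu_\pm,\eps_\pm$ be the quantities associated with $\mu_\pm$, and put
$$
\gamma_\pm=\max\big(0,\ \nu_\pm-1+\eps_\pm+C_0\eps_\pm^2\big).
$$
For large $t$, Lemma \ref{sphere} gives the following inequalities between forms on the range of $P$:
\be\label{AB}
\cA:=A-v+\gamma_+\ge\tfrac12(A-1),\qquad \cB:=A+v+\gamma_-\ge\tfrac12(A-1).
\ee
Also $\cA+\cB\le2A+2$. If $\nu_\pm<1$, then $\gamma_\pm$ vanishes for large $t$. If $\nu_\pm=1$, we apply {\bf (B)} and Lemma \ref{ode}. In both cases $\gamma_\pm=O(t^{-2})$, and $2(\gamma_\pm+t^{-7/2})$ is non-oscillatory. Let $y_\pm$ be the principal solutions, positive on $[t_1,\infty)$ with $t_1\ge1$. They are concave, and therefore nondecreasing. The functions $a=y_+'/(2y_+)$ and $b=y_-'/(2y_-)$ satisfy
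\be\label{ric}
a'+2a^2+\gamma_+=b'+2b^2+\gamma_-=-t^{-7/2},\qquad 0\le a,b\le\frac1{2(t-t_1)} .
\ee
Our monotonicity formula concerns the quantities
$$
Q:=\Re(f,g)-aX-bY,\qquad \cE:=\cA[f-bg]+\cB[g-af]+t^{-7/2}n .
$$
As a quadratic form in $\phi(t)$, the first does not depend on $V$. The second is nonnegative.

\begin{lem}\label{mono}
There is $t_0\ge t_1+1$, depending only on $\mu_\pm$, such that for almost every $t\ge t_0$,
\begin{gather}
Q'\ge\tfrac12\cE-C\ell,\label{m1}\\
Q^2+F^2\le C\cE n,\qquad \min(X,Y)\le C(\cE+t^{-2}n),\label{m2}\\
|n'-4(aX+bY)-4Q|\le C(\cE+\ell),\qquad |X'|+|Y'|\le C(n+\cE+\ell).\label{m3}
\end{gather}
\end{lem}

\begin{proof}
Put $\xi=f-bg$ and $\zeta=g-af$. Since $a,b\le1/2$, \eqref{AB} gives
\be\label{high}
(A-1)[f]+(A-1)[g]\le C\cE .
\ee
By \eqref{ids}, $n'=4\Re(f,Ag)+O(\ell)$. Together with \eqref{high} and $-1\le A\pm v\le 2A+2$, this proves \eqref{m3}.

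Next we claim that
\be\label{min}
\min(\|\xi\|^2,\|\zeta\|^2)\le C\cE .
\ee
As $v$ is scalar, the forms $\cA$ and $\cB$ are multiples of $\|\cdot\|^2$ on constant spinors. The two factors add up to at least $2$. Suppose that the factor of $\cB$ is at least $1$, and write $\zeta=\bar\zeta+\zeta^\perp$ as before. Then $\|\zeta^\perp\|^2\le(A-1)[\zeta]\le2\cB[\zeta]$, and $\cB[\zeta^\perp]\le(2A+2)[\zeta^\perp]\le12\cB[\zeta]$. Hence
$$
\|\bar\zeta\|^2\le\cB[\bar\zeta]\le2\cB[\zeta]+2\cB[\zeta^\perp]\le26\cB[\zeta].
$$
In the other case the same argument applies to $\cA$ and $\xi$. This proves \eqref{min}. The second inequality of \eqref{m2} follows at once. The first follows from \eqref{min}, the bound $t^{-6}n\le\cE$ and the identity
$$
(\xi,\zeta)=(1+ab)Q+ab(aX+bY)+\tfrac i2(1-ab)F .
$$

To prove \eqref{m1}, we complete the squares in \eqref{ids}:
$$
Q'=(A-v)[\xi]+(A+v)[\zeta]-a^2(A+v)[f]-b^2(A-v)[g]-a'X-b'Y+O(\ell).
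$$
Since $A+v\le2A+\gamma_+$, \eqref{high} gives
$$
a^2(A+v)[f]\le2a^2X+C(t^{-2}\cE+t^{-4}n).
$$
By \eqref{m2}, $\sqrt{XY}\le C(\sqrt{\cE n}+t^{-1}n)\le C(t\cE+t^{-1}n)$. Therefore
$$
(A-v)[\xi]=\cA[\xi]-\gamma_+\|f-bg\|^2\ge\cA[\xi]-\gamma_+X-C(t^{-2}\cE+t^{-4}n).
$$
The terms $b^2(A-v)[g]$ and $(A+v)[\zeta]$ are estimated in the same way. With \eqref{ric} we arrive at
$$
Q'\ge\cE-C(t^{-2}\cE+t^{-4}n+\ell)\ge(1-Ct^{-1/2})\cE-C\ell .\qedhere
$$
\end{proof}

\begin{prop}\label{local}
The following conditions on $\psi\in D(T_V^*)$ are equivalent:
\begin{enumerate}
\item[(a)] $\int_\tau^\infty dt/n=\infty$ for every $\tau$, that is, \eqref{bc} holds at $R=0$;
\item[(b)] $Q$ is bounded above on $[t_0,\infty)$;
\item[(c)] $\int_{t_0}^\infty\cE\,dt<\infty$.
\end{enumerate}
If they hold, then $F(t)\to0$ and
\be\label{apriori}
Q(t)\le CN^2,\qquad n(t)\le CN^2t^2\qquad(t\ge t_0).
\ee
If in addition $\mu_\pm$ vanish in a punctured neighborhood of $0$, then $n$ is bounded on $[t_0,\infty)$.
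\end{prop}

\begin{proof}
By \eqref{m1} and \eqref{ell}, $Q$ has a limit $Q_\infty\in(-\infty,\infty]$, and (b) implies (c). If $Q_\infty=\infty$, then \eqref{m1} and \eqref{m2} give $-(1/Q)'\ge1/(Cn)-C\ell$ for large $t$, so $1/n$ is integrable near $\infty$. Thus (a) implies (b).

Assume (c), and suppose that $1/n$ is integrable near $\infty$. Then $n\ge1$ for large $t$. Otherwise \eqref{m3} and Gronwall's lemma would bound $n$ uniformly on infinitely many disjoint intervals of length one. Put $\lambda=X/n$. By \eqref{m3}, $|\lambda'|\le C(1+\cE+\ell)$, so $\lambda$ is uniformly continuous. By \eqref{m2}, $\min(\lambda,1-\lambda)$ is integrable, and hence tends to $0$. Therefore $\lambda$ tends to $0$ or to $1$.

Say $\lambda\to1$, so that $1-\lambda$ is integrable. The function $|Q|/n\le C\sqrt{\cE/n}\le C(\cE+1/n)$ is integrable too. Now \eqref{m3} shows that $n'/n-4a$ is integrable, which gives $n=O(y_+^2)$. This contradicts $\int^\infty y_+^{-2}=\infty$. If $\lambda\to0$, we use $b$ and $y_-$ instead. Thus (c) implies (a).

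Let the three conditions hold. By \eqref{m2}, $(Q^2+F^2)/n$ is integrable (we set it equal to $0$ where $n=0$). In view of (a), the limits of $Q$ and $F$ must vanish. Lemma \ref{reg} and the trace theorem give $n(t_0)\le CN^2$. Integrating \eqref{m1}, we find
\be\label{Qtail}
Q(t)\le C\int_t^\infty\ell\,d\tau\le CN^2,\qquad\int_{t_0}^\infty\cE\,dt\le CN^2 .
\ee
By \eqref{m3} and \eqref{ric}, $\big((t-t_1)^{-2}n\big)'\le C(t-t_1)^{-2}(N^2+\cE+\ell)$. This proves \eqref{apriori}.

Under the last hypothesis $\gamma_\pm=O(e^{-t})$. So $y_\pm$ are bounded, and $a,b$ are integrable. By \eqref{ell}, \eqref{apriori} and \eqref{Qtail}, $\max(Q,0)$ is integrable as well. Gronwall's lemma applied to \eqref{m3} then bounds $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\psi$ is $H^1$ near a point, Hardy's inequality gives $\int^\infty e^tn\,dt<\infty$ there, and \eqref{bc} holds at that point. So $H^1\subset\cD_V$, and by Lemma \ref{reg} condition \eqref{bc} only matters on $S$. By Proposition \ref{local}(c), $\cD_V$ is a vector space. Integrating \eqref{div} outside small balls around $S$ and using $F\to0$, we see that $\int\psi^*H_V\psi$ is real for all $\psi\in\cD_V$. Hence $H_V$ is symmetric.

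Let $z=\pm i$, and let $V_j\in\cV$ converge to $V$ as distributions, hence weakly in $L^2_{\rm loc}$. We claim the following.

\smallskip
\noindent$(*)$ {\sl If $\psi_j\in\cD_{V_j}$ and $(H_{V_j}-z)\psi_j\rightharpoonup h$ weakly in $L^2$, then $\psi_j$ converges in $L^2_{\rm loc}(\R^3)$ to a solution $\psi\in\cD_V$ of $(H_V-z)\psi=h$.}
\smallskip

By symmetry, $\psi_j$ is bounded in $L^2$. By Lemma \ref{reg}, a subsequence converges to some $\psi$ weakly in $H^1$ away from $S$. By \eqref{apriori}, the mass of $\psi_j$ in small balls around $S$ is uniformly small. So the convergence is strong in $L^2_{\rm loc}(\R^3)$, and $V_j\psi_j\to V\psi$ as distributions. Thus $(T_V^*-z)\psi=h$. The traces on small spheres around points of $S$ converge in $L^2$, so the bound on $Q$ in \eqref{apriori} passes to the limit. Hence $\psi\in\cD_V$. Since $H_V-z$ is injective, the whole sequence converges, and $(*)$ is proved.

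Apply $(*)$ with $V_j=\max(-j,\min(V,j))$ and $\psi_j=(H_0+V_j-z)^{-1}h\in H^1$. We see that $H_V\pm i$ are onto, so $H_V$ is selfadjoint. A selfadjoint extension of $T_V$ whose domain satisfies \eqref{bc} is a restriction of $H_V$, and therefore equals $H_V$.

To prove (ii), let $\|h_j\|_2\le1$, $\tilde\psi_j=(H_V-z)^{-1}h_j$ and $w_j=(H_{V_j}-z)^{-1}h_j-\tilde\psi_j$. We must show that $\|w_j\|_2\to0$, and we may assume that $h_j$ converges weakly. Then $w_j\to0$ in $L^2_{\rm loc}$ by $(*)$. Let $\chi_K=\chi(\cdot/K)$, where $\chi$ is smooth, vanishes for $|x|\le1$ and equals $1$ for $|x|\ge2$. For large $K$ we have $\chi_Kw_j\in H^1$ and
$$
\|\chi_Kw_j\|_2\le\|(H_0+V_j-z)\chi_Kw_j\|_2\le C/K+\|(W_++W_-)\chi_K\tilde\psi_j\|_2 .
$$
Split $\mu_++\mu_-$ at the radius $K/2$. The inner part contributes $O(1/K)$ to the last term. By \eqref{hardy} and Lemma \ref{reg}, the outer part contributes at most a constant times its mass. So the right side tends to $0$ as $K\to\infty$, uniformly in $j$. This proves (ii).

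Since $W_\pm\in L^2+L^4$, bounded elements of $\cV$ lie in $L^4$ and are $H_0$-compact. By (ii), $(H_V-i)^{-1}-(H_0-i)^{-1}$ is compact, which gives the essential spectrum. Finally, (iii) follows from the last assertion of Proposition \ref{local}, since nothing above changes if we enlarge $S$ to contain all the atoms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Theorem \ref{main} shows that (i) implies (ii).

Suppose that (iii) fails, and let $E\in[0,1)$. There are infinitely many test functions $\varphi_k$ with disjoint supports and $\q_{E,W}(\varphi_k)\le\q_{0,W}(\varphi_k)<0$. Put $W_\Lambda=\min(W,\Lambda)$. On $H^1$ the form $\q_{E,W_\Lambda}$ is a compact perturbation of a coercive form, and it is norm continuous in $\Lambda$. Its number of negative directions is therefore finite, and it is locally constant wherever the form is nondegenerate. The functions $\varphi_k$ show that this number tends to infinity with $\Lambda$.

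Hence the form has a null vector $\varphi\neq0$ for arbitrarily large $\Lambda$. The spinor with components $\varphi$ and $-i\sigma\cdot\nabla\varphi/(1+E+W_\Lambda)$ is then an eigenfunction of $H_0-W_\Lambda$ with eigenvalue $E$. A norm resolvent limit would thus contain $[0,1)$ in its spectrum. But it would have the essential spectrum of $H_0$, since $W_\Lambda$ is $H_0$-compact. So (ii) fails. This argument also proves the last assertion of the theorem.

It remains to deduce (i) from (iii). Take $R=0$ and $\varphi=r^{-1}y(t)\mathbf e$, where $\mathbf e\in\C^2$ is a unit vector and $y$ is a real test function supported far to the right. By \eqref{u} and \eqref{polar},
\be\label{test}
0\le\frac{\q_{0,W}(\varphi)}{4\pi}=\int\Big(\Big\langle\frac1{r+\nu+u}\Big\rangle(y'+y)^2+(r-\nu-\eps)y^2\Big)dt,
\ee
where $\langle\cdot\rangle$ is the mean over $\Sp$. If $\nu>1$, the right side is at most $\int y'^2+(1-\nu+e^{-t})y^2$. This is negative for a suitable slowly varying $y$. So $\nu\le1$.

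Let $\nu=1$. From $(1+u)^{-1}\le1-u+u^{7/4}$ and \eqref{Lp}, the mean in \eqref{test} is at most $1-\tilde\eps$, where $\tilde\eps=\eps-C\eps^{7/4}$. For large $t$ this function is nonnegative and nonincreasing, so $\int(1-\tilde\eps)(y^2)'=\int\tilde\eps'y^2\le0$. Therefore
$$
0\le\int\Big(y'^2-\big(2\eps-C\eps^{7/4}-e^{-t}\big)y^2\Big)dt .
$$
By Lemma \ref{ode}, $2m$ is non-oscillatory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(i)]
The argument for the gap follows \cite[Sec.~2.4]{ELS2}. Fix $E\in(-c_+,c_-)$ and bounded functions $0\le U_\pm\le W_\pm$. We have $\q_{E,U_-}(\varphi)\ge(c_--E)\|\varphi\|_2^2$, so this form is coercive on $H^1$. The equation $(H_0-U_--E)(\varphi,\tilde\varphi)=(h_1,h_2)$ is equivalent to
\be\label{schur}
\tilde\varphi=\frac{-i\sigma\cdot\nabla\varphi-h_2}{1+E+U_-},\qquad
\q_{E,U_-}(\eta,\varphi)=\int\Big(\eta^*h_1+\frac{(-i\sigma\cdot\nabla\eta)^*h_2}{1+E+U_-}\Big)dx
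\ee
for all $\eta\in H^1$. Hence $H_0-U_--E$ is invertible. By charge conjugation, so is $H_0+U_+-E$.

Write $G(U)=(H_0+U-E)^{-1}$. Along a segment of invertible operators, the derivative of $G$ is $-G\dot UG$. Thus $G(-U_-)\ge G(0)$. The operator $1+\tau\sqrt{U_+}\,G(0)\sqrt{U_+}$ is invertible for $0\le\tau\le1$, so it has a positive lower bound. The same is then true of $1+\sqrt{U_+}\,G(-U_-)\sqrt{U_+}$. It follows that $H_0+U_+-U_--E$ is invertible.

So no $H_{j,k}$ has spectrum in $(-c_+,c_-)$. The operators $G_{j,k}=(H_{j,k}-E)^{-1}$ are uniformly bounded, decreasing in $j$ and increasing in $k$. Both iterated strong limits therefore exist. Either limit $G$ is selfadjoint and satisfies $G(T_V-E)\psi=\psi$ for $\psi\in C_c^\infty$. So $G$ has dense range and is injective, and $E+G^{-1}$ is a selfadjoint extension of $T_V$. The inner limits are treated in the same way. Strong convergence of the resolvents at $E$ implies strong resolvent convergence, which preserves the gap.

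If $W_+=0$, take $U_-=W_-^k$ and $\eta=\varphi$ in \eqref{schur}. Since $\varphi$ and $\tilde\varphi$ are bounded in $L^2$, $\q_{E,W_-^k}(\varphi)$ is bounded in $k$. As $0\le\q_{E,W_-}\le\q_{E,W_-^k}$, the upper components $\varphi$ are bounded in $\mathcal H_{+1}$. Their limit lies in $\mathcal H_{+1}$, and the uniqueness in Theorem \ref{EL} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(ii)]
{\sl The potential.} Fix a large integer $k_0$. Divide $[k_0,\infty)$ into consecutive blocks $I_k=[\tau_k,\tau_{k+1}]$, $k\ge k_0$. The block $I_k$ consists of three intervals, of lengths $\log k$, $\frac{3\pi}4-k^{-4}$ and $\log k$. Note that $\tau_k\ge k$. Let $v=(-1)^k\sqrt2$ on the middle interval of $I_k$, and $v=0$ elsewhere on $\R$. Put $V=v(t)/r$, let $W_\pm$ be its positive and negative parts, and let $W_\pm^j=W_\pm1_{t<\tau_j}$.

For a constant spinor $\mathbf e\neq0$, the functions $r^{-1}(p(t)\mathbf e-q(t)J\mathbf e)$ form a reducing subspace for $-i\alpha\cdot\nabla$ and for radial potentials. In this subspace, $(-i\alpha\cdot\nabla+V)\psi=0$ reads
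\be\label{pq}
p'=-p+vq,\qquad q'=q-vp .
\ee
Over a time $\tau$, the transfer matrix is $\operatorname{diag}(e^{-\tau},e^\tau)$ if $v=0$. If $v=\pm\sqrt2$, it is $\cos\tau+\sin\tau\left(\begin{smallmatrix}-1&v\\-v&1\end{smallmatrix}\right)$. With $d=k^{-4}$, the transfer matrix across $I_k$ is therefore
\be\label{transfer}
\begin{pmatrix}-\sqrt2\,k^{-2}\cos d&\pm(\cos d+\sin d)\\ \mp(\cos d+\sin d)&\sqrt2\,k^2\sin d\end{pmatrix}
=\pm\mathcal R+O(k^{-2}),\qquad\mathcal R=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\ee
where $\pm$ is the sign of $v$ on $I_k$. Transfer matrices over subintervals of $I_k\cup I_{k+1}$ are bounded by a power of $k$. Adding a term $O(e^{-t})$ to $v$ thus changes them by $O(e^{-k/2})$.

\smallskip
{\sl The Hardy-Dirac inequalities.} Let $W$ be $W_+$ or $W_-$. Put $w=rW$, $\tilde w=w+\frac32e^{-t}$ and $t_*=k_0-2\log k_0$. Solve \eqref{pq} with $\tilde w$ in place of $v$, and with $(p,q)=(2,1)$ at $t_*$. We claim that $p,q>0$ on $[t_*,\infty)$. Since $(e^tp)'=e^t\tilde wq$, it suffices to follow $q$.

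We show inductively that $q$ stays positive up to the start of each block $I_k$ on which $w\not\equiv0$, and that $p/q\le k^{-2}$ there. For the first such block this follows from the free evolution, which gives $p/q\le2k_0^{-4}$ up to an exponentially small error. For the inductive step, normalize $q(\tau_k)=1$ and omit the term $\frac32e^{-t}$ at first. By \eqref{transfer}, $q(\tau_{k+1})\ge\frac25k^{-2}$ and $p(\tau_{k+1})\le\frac65$. The middle interval of $I_k$ is shorter than $\pi$, $q''=-q$ there, and $q$ is positive at both ends. Hence $q\ge\frac25k^{-3}$ on $I_k\cup I_{k+1}$. Since $w=0$ on $I_{k+1}$, at $\tau_{k+2}$ we have
$$
p/q\le3k^2e^{-4}(k+1)^{-4}\le\tfrac12(k+2)^{-2}.
$$
Restoring the omitted term produces exponentially small errors, so the induction closes if $k_0$ is large.

We now complete a square, as in \cite{DELV}. For $\varphi=r^{-1}\phi\in C_c^\infty(\R^3\setminus\{0\},\C^2)$,
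$$
\q_{1/2,W}(\varphi)=\int\Big(\frac{\|\phi'+A\phi\|^2}{\tilde w}+\Big(\frac r2-w\Big)\|\phi\|^2\Big)dt .
$$
By orthogonality we may assume $A\phi=\lambda\phi$. For $t<t_*$ let $\eta=\frac12\operatorname{sgn}\lambda$. For $t>t_*$ let $\eta=q/p$ if $\lambda\ge1$, and $\eta=-p/q$ if $\lambda\le-1$. The function $2\lambda\eta-\eta'-\tilde w\eta^2$ is at least $-\frac38r$ for $t<t_*$, and at least $\tilde w$ for $t>t_*$. The jump of $\eta$ at $t_*$ is nonpositive. Hence
$$
\int\frac{\|\phi'+\lambda\phi\|^2}{\tilde w}\,dt\ge\int\Big(2\eta\Re(\phi,\phi'+\lambda\phi)-\tilde w\eta^2\|\phi\|^2\Big)dt\ge\int\Big(w-\frac r2\Big)\|\phi\|^2dt .
$$
So $\q_{1/2,W}(\varphi)\ge0$. By density in $H^1$, this extends to $C_c^\infty(\R^3,\C^2)$.

\smallskip
{\sl The limits differ.} Suppose that they coincide. Since $\lim_kG_{k,j}\le G_{j,j}\le\lim_kG_{j,k}$, the operators $H_{j,j}$ converge in the strong resolvent sense. So do $H_{j,j}-\beta$.

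The spinor $\psi_0=(-i\alpha\cdot\nabla+i)(r^{-1}\sinh r\,\mathbf e)$ solves $(-i\alpha\cdot\nabla-i)\psi_0=0$. Up to a factor, it is the only solution in our subspace which is square integrable near $0$. It has $q/p=O(e^{-t})$. Let $\chi\in C_c^\infty(\R^3)$ be radial and equal to $1$ on the unit ball. Put $h=(-i\alpha\cdot\nabla-i)\chi\psi_0$ and $\psi_j=(H_{j,j}-\beta-i)^{-1}h$. Then $\psi_j$ has a limit $\psi$ in $L^2$.

On $[k_0,\tau_j]$, $\psi_j$ solves \eqref{pq} with $v-ie^{-t}$ in place of $v$. In particular its data $Z_j=(p,q)(k_0)$ converge to some $Z\in\C^2$. By \eqref{transfer} and $\sum k^{-2}<\infty$, the transfer matrix from $k_0$ to $\tau_j$ has the form $\pm\mathcal R^{j-k_0}\Psi_j$, where $\Psi_j$ converges to a matrix $\Psi$ of determinant one. For $t>\tau_j$, $\psi_j$ is a multiple of $\psi_0$. So the second component of $\mathcal R^{j-k_0}\Psi_jZ_j$ tends to $0$.

Taking $j$ even and then odd, we find $\Psi Z=0$, that is, $Z=0$. Thus $\psi=0$ for $t>k_0$, and $V\psi=0$. Then $(-i\alpha\cdot\nabla-i)\psi=h$ on $\R^3$, which forces $\psi=\chi\psi_0$. This is a contradiction, because $\psi_0(0)\neq0$.
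\end{proof}

We end with the by-product announced in the introduction.

\begin{prop}
If $V$ is real and $|V(x)|\le\sqrt3/(2|x|)$, then $H_0+V$ is essentially selfadjoint on $C_c^\infty(\R^3\setminus\{0\},\C^4)$.
\end{prop}

\begin{proof}
By Hardy's inequality this operator has the same closure as $T_V$. Take $\mu_\pm=\frac{\sqrt3}2\delta_0$ and let $T_V^*\psi=\pm i\psi$. Then $\ell\le2e^{-t}n$. Put $Q_0=\Re(f,g)$. Since $|v|\le\sqrt3/2$,
$$
K:=\int_{\Sp}\big((1-v)|f|^2+(1+v)|g|^2\big)d\omega\ge\max(|Q_0|,\,n/8).
$$
So \eqref{ids} gives $Q_0'\ge(1-Ce^{-t})K$. If $Q_0$ were positive at some large time, then $n\ge2Q_0\ge ce^t$ from that time on, with $c>0$. This contradicts $\psi\in L^2$. Hence $Q_0\le0$ for large $t$, and $\int^\infty n\,dt<\infty$. Thus $\psi\in\cD_V$, and $\psi=0$ by Theorem \ref{main}.
\end{proof}

\end{document}
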